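\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Locating points on a line with the fewest distance queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ distinct points lie on the real line and that we may ask for the distances between pairs of our choosing. How many queries are needed to locate all the points up to isometry?

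We settle the non-adaptive case of this problem of Damaschke. The answer is $(6/5+o(1))n$ for randomised strategies and exactly $\lceil 3(n-1)/2\rceil$ for deterministic ones. For adaptive randomised strategies we show that the answer is $n+\Theta(n/\log n)$, whereas deterministic strategies need at least $9n/8-O(1)$ queries however many rounds they use.
\end{abstract}

\section{Introduction}

Let $f\colon[n]\to\R$ be an unknown injection. We call $f$ a \emph{configuration} and think of it as $n$ distinct labelled points on the line. A \emph{query} names two labels $u,v$ and is answered with $|f(u)-f(v)|$, so the queries form a graph $G$ on $[n]$. We say that $f$ is \emph{located} if every configuration that agrees with the answers is \emph{congruent} to $f$, that is, of the form $\pm f+c$. How few queries will do? How much does it help to toss coins, or to see some answers before asking for more?

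This is the \emph{point placement problem}, which is motivated by DNA mapping. A strategy has $r$ \emph{rounds} if it submits its queries in $r$ batches, each chosen in the light of the earlier answers. For a randomised strategy, $f$ is arbitrary but is fixed before the coins are tossed. The answers must determine $f$: a lucky guess does not count. Damaschke proved the following.

\begin{theorem}[Damaschke~\cite{D03,D06}]\label{thm:dam}
Up to additive constants, the number of queries needed by a deterministic one-round strategy is between $4n/3$ and $8n/5$. With two rounds, a randomised strategy can locate any configuration with high probability (whp) using $(1+o(1))n$ queries, but a deterministic strategy cannot.
\end{theorem}

Later work has concentrated on deterministic strategies with few rounds. Chin, Leung, Sung and Yiu~\cite{CLSY} gave a three-round strategy with $5n/4+O(\sqrt n)$ queries, and Alam and Mukhopadhyay~\cite{AM} showed that the optimum for two rounds lies between $9n/8$ and $9n/7+O(1)$. Besides the gap in Theorem~\ref{thm:dam}, this leaves three questions. Does a randomised strategy need the second round? How small can its $o(n)$ term be? Can enough rounds take the place of randomness?

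We close the gap and answer these questions. Our first result determines what randomness achieves in a single round.

\begin{theorem}\label{thm:one}
The following hold for one-round randomised strategies.
\begin{enumerate}[label=\alph*.,ref=\alph*]
\item\label{one:upper} There is a strategy with $6n/5+O(n/\log n)$ queries that locates any given configuration with probability $1-O(n^{-1/2})$. The points can then be found with polynomially many arithmetic operations.
\item\label{one:lower} Fix $0<\eps\le 1/5$. For every strategy with at most $(6/5-\eps)n$ queries, there is a configuration that it fails to locate with probability at least $10^{-5}\eps$.
\end{enumerate}
\end{theorem}

So the second round in Theorem~\ref{thm:dam} is necessary. Our next result shows that further rounds change the $o(n)$ term by at most a constant factor, and that they are no substitute for randomness.

\begin{theorem}\label{thm:adaptive}
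The following hold for adaptive strategies.
\begin{enumerate}[label=\alph*.,ref=\alph*]
\item\label{ad:upper} There is a two-round randomised strategy that always locates the configuration and whp makes at most $n+(1+o(1))n/\log_2 n$ queries.
\item\label{ad:lower} For every randomised strategy with at most $n+10^{-5}n/\log n$ queries and any number of rounds, there is a configuration that it locates with probability $o(1)$.
\item\label{ad:det} For $n\ge3$, every deterministic strategy that locates all configurations makes at least $(9n-4)/8$ queries on some configuration, whatever its number of rounds.
\end{enumerate}
\end{theorem}

Part~\ref{ad:upper} is a quantitative form of Damaschke's result, included to match part~\ref{ad:lower}. We know of no earlier lower bound for randomised strategies beyond $n-O(1)$, nor of one for deterministic strategies with unboundedly many rounds. Together with Theorem~\ref{thm:det} below and the upper bound from~\cite{CLSY}, we obtain the following table. The top right entry is the one whose leading constant we do not determine.

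\begin{center}
\begin{tabular}{lll}
\toprule
 & One round & Any number of rounds\\
\midrule
Deterministic & $\lceil 3(n-1)/2\rceil$ & between $(9n-4)/8$ and $5n/4+O(\sqrt n)$\\
Randomised, whp & $(6/5+o(1))n$ & $n+\Theta(n/\log n)$\\
\bottomrule
\end{tabular}
\end{center}

Our starting point is an idea of Gir\~ao, Illingworth, Michel, Powierski and Scott~\cite{GIMPS}. They studied the related problem, introduced by Benjamini and Tzalik~\cite{BT}, in which the pairs are revealed at random rather than chosen (see also~\cite{MNPS,Z}). They observed that a second embedding of a cycle forces a linear relation among its edge lengths. A random point satisfies a given relation with probability $O(1/n)$, and a cycle of suitable logarithmic length has too few possible relations to make up for this. Hence most short cycles can be reconstructed. In one round, however, we cannot afford a single exception. We therefore count \emph{independent} relations, and look for the sparsest graphs in which every second embedding forces two of them.

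The same strategies work in higher dimensions. Points of $\R^d$ are in \emph{general position} if no $d+1$ of them lie on a hyperplane. The standard method of trilateration locates such points with about $(d+1)n$ queries.

\begin{corollary}\label{cor:dim}
Fix $d\ge2$. Any $n$ points of $\R^d$ in general position can be located up to isometry with $(d+1/2)n$ queries deterministically in one round, whp with $(d+1/5+o(1))n$ queries in one round, and whp with $dn+O(n/\log n)$ queries in two rounds.
\end{corollary}

The last bound is optimal to first order, as a generic configuration is not even rigid with fewer than $dn-\binom{d+1}{2}$ known distances~\cite{AR}.

All our upper bounds use a picture that goes back to the layer graphs of~\cite{CLSY} and was developed by Garamv\"olgyi~\cite{G}. Let $f$ be a configuration and let $g$ be any real-valued map that gives the edges of $G$ the same lengths as $f$ does. The corresponding \emph{drawing} of $G$ places each vertex $v$ at
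\[
\bigl(f(v)+g(v),\ f(v)-g(v)\bigr).
\]
The two coordinates sum to $2f(v)$, so distinct vertices receive distinct positions. For an edge $uv$ we have $g(u)-g(v)=\pm(f(u)-f(v))$, so every edge is either horizontal or vertical. Finally, $g$ is congruent to $f$ exactly when the drawing is \emph{flat}, meaning that it lies in one horizontal or vertical line. In particular, if $g-f$ takes the same value at two vertices but is not constant, then $g$ is not congruent to $f$.

This picture is already enough to close the gap in Theorem~\ref{thm:dam}.

\begin{theorem}\label{thm:det}
For $n\ge3$, the least number of queries with which a deterministic one-round strategy can locate every configuration is $\lceil 3(n-1)/2\rceil$.
\end{theorem}

The lower bound is a combination of two known facts. As for the upper bound, the graphs that locate every configuration are the \emph{S-prime} graphs from the theory of Cartesian products~\cite{G}. Infinite families of these were constructed in~\cite{B,KLP}, and the graphs below may be among them, although we have not seen them applied to point placement.

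\begin{proof}
A \emph{matching cut} is a partition of the vertices into non-empty sets $A$ and $B$ such that the edges between them form a (possibly empty) matching. Farley and Proskurowski~\cite{FP} (see also~\cite{BFP}) proved that an $n$-vertex graph with no matching cut has at least $3(n-1)/2$ edges. A graph with a matching cut fails to locate some configuration~\cite[Lemma~3.1]{MNPS}. Indeed, choose an injection $f$ that sends $A$ into $(0,1)$ and $B$ into $(10,11)$, with $f(b)=f(a)+10$ for each edge $ab$ of the cut. Subtracting $20$ on $B$ preserves all edge lengths and, since $n\ge3$, gives a non-congruent configuration. This proves the lower bound.

For the upper bound, take a vertex $h$, a path $p_0p_1\dots p_k$ and the edge $hp_0$. For $1\le i\le k$, add a vertex $s_i$ adjacent to $h$ and $p_i$. If $n=2k+2$, add the edge $hp_k$. If $n=2k+3$, add one more vertex $s$ adjacent to $h$ and $p_k$. In either case there are $\lceil3(n-1)/2\rceil$ edges. We show that every drawing of this graph is flat.

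By translating and exchanging the coordinates, we may assume that $h$ is at the origin and $p_0$ is on the horizontal axis. If $p_i$ is on this axis, then so is every common neighbour of $h$ and $p_i$. It therefore suffices to show that all the $p_i$ are on it.

Suppose that $p_j$ is the first one that is not. A position $(x,y)$ on neither axis has two \emph{corners}, $(x,0)$ and $(0,y)$, and any common neighbour of $h$ and a vertex at $(x,y)$ occupies one of them. Say that $p_i$ is \emph{boxed} if it is on neither axis and both its corners are occupied by vertices among $p_0,\dots,p_{i-1},s_1,\dots,s_i$. Then $p_j$ is boxed, since $p_{j-1}$ occupies one corner and so $s_j$ occupies the other.

Suppose that $p_i$ is boxed and $i<k$. The vertex $p_{i+1}$ shares a coordinate with $p_i$. It cannot be on an axis, as it would then be at a corner of $p_i$. So it shares a corner with $p_i$. That corner is already occupied, which forces $s_{i+1}$ into the other one, and so $p_{i+1}$ is boxed. By induction $p_k$ is boxed. But then $p_k$ cannot be adjacent to $h$, and there is no room for $s$. This is a contradiction.
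\end{proof}

Section~\ref{sec:one} contains the proof of Theorem~\ref{thm:one}. In Section~\ref{sec:adaptive} we prove Theorem~\ref{thm:adaptive} and deduce Corollary~\ref{cor:dim}, and Section~\ref{sec:open} collects the questions that remain. Logarithms are natural unless a base is shown, and $n$ is taken to be large except where a range is stated.

\section{Locating the points in one round}\label{sec:one}

Fix a configuration $f$. We call a graph on a subset of $[n]$ \emph{ambiguous} if it has a drawing that is not flat. Our strategy splits the points at random into blocks of logarithmic size, all sharing one edge, and queries the same sparse graph on every block.

In Section~\ref{sec:relations} we attach a rank to each way in which a block could be ambiguous. The rank counts the independent relations that the points would have to satisfy, and we show that it is at least two for subdivided $3$-connected graphs. In Section~\ref{sec:blocks} this lets us take a union bound over all blocks. Subdivided cubic graphs give the ratio $6/5$, and in Section~\ref{sec:sparser} we show that any sparser graph has linearly many places where a single relation causes failure.

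\subsection{Linear relations from ambiguous drawings}\label{sec:relations}

Let $H$ be a connected graph whose edges are coloured red and blue. A \emph{red component} is a component of the spanning subgraph formed by the red edges, and so may be a single vertex. \emph{Blue components} are defined in the same way.

\begin{definition}
The \emph{incidence graph} $\Gamma$ of the colouring is the bipartite multigraph whose nodes are the red components and the blue components. It has one edge for each vertex $w$ of $H$, joining the two components that contain $w$. The \emph{rank} of the colouring is $|E(\Gamma)|-|V(\Gamma)|+1$.
\end{definition}

We identify the vertices of $H$ with the edges of $\Gamma$. Adjacent vertices of $H$ are edges of $\Gamma$ with a common end. This has two consequences. First, $\Gamma$ is connected, so the rank is the number of its edges outside a spanning tree. Second, if deleting a set $S$ of edges from $\Gamma$ leaves two other edges $w,w'$ in different components, then $S$ separates $w$ from $w'$ in $H$.

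A drawing of $H$ \emph{induces} the colouring in which horizontal edges are red and vertical edges are blue. By a \emph{random copy} of $H$ we mean its image under a uniformly random injection from $V(H)$ to $[n]$. The next lemma extends the cycle argument of~\cite{GIMPS} to several relations at once.

\begin{lemma}\label{lem:prob}
Let $H$ be a connected graph with at most $n/2$ vertices, and fix a colouring of rank $\rho$. The probability that a random copy of $H$ has a drawing which induces this colouring is at most $(2/n)^\rho$.
\end{lemma}

\begin{proof}
In such a drawing, the second coordinate is constant on each red component and the first is constant on each blue component. Write these constants on the nodes of $\Gamma$. Then $2f(w)$ is the sum of the numbers at the two ends of the edge $w$. So for every cycle of $\Gamma$, with edges $w_1,\dots,w_{2r}$ in order,
\begin{equation}\label{eq:relation}
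\sum_{i=1}^{2r}(-1)^i\,2f(w_i)=0.
\end{equation}
Fix a spanning tree of $\Gamma$ and expose the labels given to its edges. Applying \eqref{eq:relation} to the fundamental cycles prescribes the value of $2f$ on each of the other $\rho$ edges. Expose their labels one at a time. At each step at least $n/2$ labels are available, and at most one of them has the prescribed value, since $2f$ is injective.
\end{proof}

It remains to bound the rank from below. A \emph{light subdivision} of a graph is obtained by subdividing some of its edges once each. We call the original vertices \emph{branch vertices}.

\begin{lemma}\label{lem:rank}
Consider a colouring of $H$ induced by a drawing that is not flat. If $H$ is $2$-connected, then the rank is at least one. If $H$ is a light subdivision of a $3$-connected graph, then the rank is at least two.
\end{lemma}

\begin{proof}
Since $H$ is connected and the drawing is not flat, both colours occur. So some vertex $w$ has a red edge $ww'$ and a blue edge $ww''$. In $\Gamma$, the edges $w'$ and $w''$ meet $w$ at opposite ends. If $\Gamma$ were a tree, then $w$ would separate $w'$ from $w''$ in $H$. This proves the first statement.

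Now let $H$ be a light subdivision of a $3$-connected graph $K$. Then $H$ is $2$-connected, so suppose for a contradiction that the rank is exactly one. Two parallel edges of $\Gamma$ would be drawn at the same position, so $\Gamma$ is simple. Its unique cycle therefore has length at least four. Let $w_1,w_2,w_3,w_4$ be consecutive edges of this cycle. Then, in $H$, the pair $\{w_1,w_3\}$ separates $w_2$ from $w_4$, and the pair $\{w_2,w_4\}$ separates $w_1$ from $w_3$.

Deleting a set $S$ of two vertices from $H$ amounts to deleting a total of two vertices and edges from $K$. As $K$ is $3$-connected, the remaining branch vertices stay in one component. A remaining subdividing vertex also belongs to this component, unless $S$ consists of its two neighbours. Thus, whenever $S$ separates two vertices, $S$ consists of branch vertices and one of the two separated vertices is a subdividing vertex.

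Applied to $\{w_1,w_3\}$, this says that $w_2$ or $w_4$ is a subdividing vertex. Applied to $\{w_2,w_4\}$, it says that both are branch vertices. This is a contradiction.
\end{proof}

A union bound over the colourings now gives the estimates we need.

\begin{corollary}\label{cor:block}
Let $H$ have $e$ edges and at most $n/2$ vertices. A random copy of $H$ is ambiguous with probability at most $2^{e+1}/n$ if $H$ is $2$-connected, and at most $2^{e+2}/n^2$ if $H$ is a light subdivision of a $3$-connected graph.
\end{corollary}

\subsection{Locating from small blocks}\label{sec:blocks}

Suppose that $G$ is a union of graphs that all contain an edge $ab$, and that none of them is ambiguous. In any drawing of $G$, each of them lies in the line through $a$ and $b$, so $G$ is not ambiguous either. Also, a triangle is never ambiguous, since two of its three edges must have the same direction.

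\begin{proof}[Proof of Theorem~\ref{thm:one}\ref{one:upper}]
Let $t=\lfloor(\log_2n)/12\rfloor$ and let $K$ be the Cartesian product of a $t$-cycle with an edge. This graph is $3$-connected, with $2t$ vertices and $3t$ edges. Form $H$ by subdividing every edge of $K$ once, except for one edge $ab$. Apart from $a$, $b$ and the edge between them, $H$ has $5t-3$ vertices and $6t-2$ edges.

Take $\lfloor(n-2)/(5t-3)\rfloor$ copies of $H$ that share the edge $ab$ and are otherwise disjoint. Fewer than $5t$ vertices are left over, and we join each of them to $a$ and $b$. Label the resulting graph uniformly at random by $[n]$ and query all its edges. The number of queries is at most
\[
1+\frac{6t-2}{5t-3}\,(n-2)+10t=\frac{6n}{5}+O\Bigl(\frac{n}{\log n}\Bigr).
\]
Each block is a random copy of $H$. By Corollary~\ref{cor:block}, the probability that some block is ambiguous is at most $n\cdot2^{6t+1}/n^2\le2n^{-1/2}$. If none is, then $f$ is located.

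To find the points, put $a$ at $0$ and $b$ at $|f(a)-f(b)|$. In each block, try every choice of directions for the edges and keep the consistent ones. There are at most $2^{6t}\le\sqrt n$ choices per block, and exactly one survives when the block is not ambiguous.
\end{proof}

\subsection{Sparser graphs}\label{sec:sparser}

The obstruction to going further is a pair of adjacent vertices of degree two. Such pairs are plentiful below the ratio $6/5$.

\begin{lemma}\label{lem:deg2}
An $n$-vertex graph with $m$ edges and minimum degree at least two has at least $6n-5m$ edges whose ends both have degree two.
\end{lemma}

\begin{proof}
Let there be $q$ such edges and $n_2$ vertices of degree two. Summing all the degrees gives $2m\ge3n-n_2$. Counting the edges that meet a vertex of degree two gives $m\ge2n_2-q$. Adding twice the first inequality to the second gives $5m\ge6n-q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}\ref{one:lower}]
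Let $N=8n$ and let $f$ be a uniformly random injection from $[n]$ to $[N]$. By averaging over the strategy's coins, it is enough to show that each fixed graph $G$ with at most $(6/5-\eps)n$ edges fails to locate $f$ with probability at least $10^{-5}\eps$. Given the positions of at most four vertices, any specified position is occupied by one of the others with probability at most $1/8$.

If $G$ has an isolated vertex, then it always fails. Suppose that $G$ has a vertex of degree one, or a triangle with two vertices of degree two. Reflect that vertex, or those two vertices, in the vertex to which they are attached. With probability at least $3/4$ the new positions are not occupied by other vertices, and we obtain a non-congruent configuration with the same edge lengths. So we may assume that $G$ has none of these features.

By Lemma~\ref{lem:deg2}, at least $5\eps n$ edges $uv$ have both ends of degree two. Each is the middle edge of a path $u'uvv'$ on four distinct vertices. A set of four vertices arises from at most six edges, so we can select $s=\lceil\eps n/20\rceil$ of these paths with pairwise distinct vertex sets.

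For a selected path $P=u'uvv'$, let $A_P$ be the event that
\[
f(u')=\alpha,\qquad f(u)=\alpha+z,\qquad f(v)=\beta+z,\qquad f(v')=\beta
\]
for some integers $1\le\alpha,z\le N/4$ and $N/2<\beta\le3N/4$, and that no vertex outside $P$ is at $\alpha-z$ or $\beta-z$. If $A_P$ holds, move $u$ to $\alpha-z$ and $v$ to $\beta-z$. This preserves the lengths of the three edges of $P$, which are the only edges at $u$ or $v$. The new map is injective, as $\alpha-z<\alpha<\beta-z<\beta$, and it is not congruent to $f$. So $G$ fails whenever some $A_P$ holds.

There are $(N/4)^3$ choices for $(\alpha,\beta,z)$, and each gives four distinct positions in $[N]$. Hence
\[
\PP(A_P)\ge\Bigl(\frac N4\Bigr)^3\cdot\frac1{N^4}\cdot\frac34\ge\frac1{128N}.
\]
The event $A_P$ implies $f(u)+f(v')=f(u')+f(v)$, which determines the position of any vertex of $P$ from those of the other three. If $P'$ is another selected path, then it has a vertex outside $P$. Exposing $P$ first and this vertex last gives $\PP(A_P\cap A_{P'})\le(2/N)^2$. Since $s\le N/512$, Bonferroni's inequality yields
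\[
\PP\Bigl(\bigcup_PA_P\Bigr)\ge\frac{s}{128N}-\frac{2s^2}{N^2}\ge\frac{s}{256N}\ge10^{-5}\eps.\qedhere
\]
\end{proof}

\section{Adaptive strategies}\label{sec:adaptive}

A second round allows us to repair the few blocks that fail. One relation per block is then enough, so the blocks can be cycles.

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}\ref{ad:upper}]
Let $\ell=\lfloor\log_2n-3\log_2\log_2n\rfloor$. Take $\lfloor(n-2)/\ell\rfloor$ cycles of length $\ell+2$ that share an edge $ab$ and are otherwise disjoint, and join each leftover vertex to $a$ and $b$. In the first round, query a random copy of this graph. This takes at most
\[
1+\frac{\ell+1}{\ell}\,(n-2)+2\ell=n+(1+o(1))\frac{n}{\log_2n}
\]
queries. By trying all directions for the edges, we can tell which cycles are ambiguous. In the second round, join every other vertex of each ambiguous cycle to both $a$ and $b$. The graph is now a union of unambiguous graphs containing $ab$, so $f$ is located.

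By Corollary~\ref{cor:block}, each cycle is ambiguous with probability at most $2^{\ell+3}/n\le8/(\log_2n)^3$. So the expected size of the second round is at most $16n/(\log_2n)^3$. By Markov's inequality, it is whp at most $n/(\log_2n)^2$.
\end{proof}

We turn to the matching lower bound. Let $N=n^4$ and $x=\lfloor10^{-5}n/\log n\rfloor$, and let $f(1),\dots,f(n)$ be independent and uniform on $[N]$. Then whp $f$ is injective and its image contains no three-term arithmetic progression. By averaging, it suffices to consider a deterministic strategy that makes at most $n+x$ queries, one at a time. We let it stop if the answers fit no configuration, so that it is defined for every $f$.

The plan is to show that a successful strategy receives many answers that are biased towards small values. Such answers carry too little information to specify $f$.

Call a query \emph{fresh} if it involves a label that has not been used before. In that case we call the largest new label in the query its \emph{tip}, and the other label its \emph{base}. The \emph{score} of a fresh query with answer $D\in\{0,\dots,N-1\}$ is $1-2D/(N-1)$, which lies in $[-1,1]$. There are at most $n$ fresh queries. Let $Z$ be the sum of their scores.

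\begin{lemma}\label{lem:score}
Whp, either the strategy does not locate $f$ or $Z\ge n/50$.
\end{lemma}

\begin{proof}
Expose the values of $f$ as they are needed, exposing the base of a fresh query before its tip. If the base is at $i+1$ and $j=N-1-i$, then the conditional expectation of the score is
\[
1-\frac{i(i+1)+j(j+1)}{N(N-1)}=\frac{2ij}{N(N-1)}\ge0.
\]
Call a vertex \emph{central} if its position has $i,j\ge N/20$. When the base is central, the conditional expectation is at least $0.09$. By Azuma's inequality, whp $Z$ is within $n^{2/3}$ of the sum of the conditional expectations. By a Chernoff bound, whp at most $n/9$ vertices are not central.

Suppose that these events hold, that $f$ is injective with no three-term progression in its image, and that $f$ is located by the final graph $G$. Then $G$ has no isolated vertex. It has no vertex of degree one either, since such a vertex could be reflected in its neighbour to an unoccupied position. As $\sum_v(\deg v-2)\le2x$, the non-central vertices have total degree at most $2n/9+2x$.

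Every label is used, so there are at least $n/2$ fresh queries. At least $n/2-2n/9-2x\ge n/4$ of them have a central base. Therefore $Z\ge0.09n/4-n^{2/3}\ge n/50$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}\ref{ad:lower}]
The \emph{transcript} of a run is its sequence of answers. It determines the queries, which of them are fresh, and the value of $Z$. Give weight $(1+z/100)/N$ to an answer to a fresh query that has score $z$, and weight $1/N$ to any other answer. The weight of a transcript is the product of the weights of its answers. For each query, the weights of the $N$ possible answers sum to one. So the weights of all transcripts sum to at most one.

Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, a transcript with $Z\ge n/50$ has weight at least
\[
N^{-(n+x)}\exp\Bigl(\frac{Z}{100}-\frac{n}{10^4}\Bigr)\ge N^{-(n+x)}e^{n/10^4}.
\]
There are therefore at most $N^{n+x}e^{-n/10^4}$ such transcripts. If a transcript locates a configuration, then all configurations producing it are congruent, and at most $2N$ of them take values in $[N]$. Hence
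\[
\PP(f\text{ is located and }Z\ge n/50)\le2N^{x+1}e^{-n/10^4}=2n^{4(x+1)}e^{-n/10^4}=o(1).
\]
Together with Lemma~\ref{lem:score}, this shows that $f$ is located with probability $o(1)$.
\end{proof}

Against a deterministic strategy, an adversary can plant the relations that random points avoid. Ours does so by giving many edges the same length.

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}\ref{ad:det}]
Fix positive reals $t_1,t_2,\dots$ such that $1,t_1,t_2,\dots$ are linearly independent over the rationals. The adversary keeps a position $f(v)$ and a sign $\sigma(v)\in\{-1,1\}$ for every vertex, initially $0$ and $1$. She may translate a component of the current graph. She may also \emph{reflect} it, by negating all its positions and all its signs. Neither operation affects earlier answers. She handles a query $uv$ as follows.
\begin{itemize}
\item If $u$ and $v$ are in the same component, she answers $|f(u)-f(v)|$. We call $uv$ a \emph{check}.
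\item If they are in different components and neither lies on a unit edge, she declares $uv$ a \emph{unit edge} and answers $1$. She moves the component of $v$ so that $\sigma(v)=-\sigma(u)$ and $f(v)=f(u)+\sigma(u)$.
\item Otherwise she answers with the first unused $t_i$. She moves the component of $v$ so that $\sigma(v)=\sigma(u)$ and $f(v)=f(u)+t_i$.
\end{itemize}
The relations between signs, and the equation $f(v)=f(u)+\sigma(u)$ on unit edges, survive all later moves. That equation is also symmetric in $u$ and $v$.

The edges that are not checks form a forest $T$, in which the unit edges form a matching. So each non-trivial path in $T$ is a single unit edge or has an edge of some length $t_i$. By linear independence, \emph{any} map that gives the edges of $T$ their declared lengths is injective on each component.

Let $G$ be the final graph. If $G$ were disconnected, its components could be placed far apart in non-congruent ways, and the strategy would fail. So $T$ is a spanning tree, and $f$ is a configuration on which the strategy makes exactly these queries. Moreover, $G$ has minimum degree at least two, as a vertex of degree one could be reflected in its neighbour. Let there be $x$ checks and $k$ unit edges, so that $G$ has $n-1+x$ edges. The first query is a unit edge, so $k\ge1$.

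Deleting the unit edges splits $T$ into $k+1$ pieces, and $\sigma$ is constant on each. Suppose that some piece $P$, of sign $\sigma_P$, contains no end of a check. Then every edge leaving $P$ is a unit edge $uv$ with $u\in P$ and $f(v)=f(u)+\sigma_P$. Translating $P$ by $2\sigma_P$ preserves all edge lengths. The resulting map is injective by the observation above, and it is not congruent to $f$ since $n\ge3$. This is impossible, so
\begin{equation}\label{eq:pieces}
k+1\le2x.
\end{equation}

Let $U$ be the set of the $n-2k$ vertices that lie on no unit edge. An edge of $T$ inside $U$ would have been declared a unit edge, so every edge inside $U$ is a check. As all degrees are at least two, at least $2|U|-x$ edges meet $U$, and none of them is a unit edge. Thus
\[
n-1+x\ge k+2(n-2k)-x,
\]
which rearranges to $3k+2x\ge n+1$. With \eqref{eq:pieces} this gives $8x\ge n+4$, and so $G$ has at least $(9n-4)/8$ edges.
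\end{proof}

Finally, we pass to higher dimensions by reducing to points on a circle.

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Choose $d-1$ of the points as anchors and, in the first round, query every pair that contains an anchor. This takes at most $(d-1)n$ queries. By general position, the anchors span a flat $L$ of dimension $d-2$ that contains no other point.

Let $f$ be the true configuration and let $g$ be any other that agrees with the answers. After applying an isometry, we may assume that they coincide on the anchors. For every other vertex $v$, the points $f(v)$ and $g(v)$ then have the same projection to $L$ and the same positive distance from $L$. They can differ only in their angles $\theta_f(v),\theta_g(v)\in\R/2\pi\Z$ around $L$.

If $uv$ is queried, then the cosine rule gives
\[
\theta_g(u)-\theta_g(v)=\pm\bigl(\theta_f(u)-\theta_f(v)\bigr).
\]
If $\theta_g=\pm\theta_f+c$, then $g$ is isometric to $f$. Also, $2\theta_f$ is injective, since otherwise two points and the anchors would lie on a hyperplane.

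We can therefore form drawings from $\theta_f$ and $\theta_g$ exactly as before, with coordinates in $\R/2\pi\Z$. The upper bounds in Theorems~\ref{thm:det}, \ref{thm:one}\ref{one:upper} and~\ref{thm:adaptive}\ref{ad:upper} use only addition and subtraction of coordinates and the injectivity of $2f$, so they hold for these drawings too. Running the three strategies on the $n-d+1$ remaining points gives the three bounds.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:adaptive}\ref{ad:det} separates deterministic from randomised strategies for every number of rounds, but it does not identify the deterministic constant. Our adversary repeats only one length and commits to directions immediately, so there may well be room to improve on $9/8$.

\begin{question}
Can a deterministic strategy with any number of rounds locate every configuration using $cn$ queries for some constant $c<5/4$?
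\end{question}

For adaptive randomised strategies, the constant in front of $n/\log n$ remains to be found. We made no attempt to optimise it in Theorem~\ref{thm:adaptive}\ref{ad:lower}. It is also unclear whether more rounds can improve the term $n/\log_2n$ in part~\ref{ad:upper}, for instance by using the early answers to decide which edges should share a cycle.

Theorem~\ref{thm:one} concerns strategies whose failure probability tends to zero. One could instead fix a failure probability $\delta\in(0,1)$ and ask how the optimal one-round constant depends on $\delta$. Our results show that it tends to $6/5$ as $\delta\to0$.

In higher dimensions, we have no lower bounds to match the one-round strategies of Corollary~\ref{cor:dim}. Are the constants $d+1/2$ and $d+1/5$ best possible for every $d$, as they are on the line?

\end{document}
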